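\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sb}[1]{\bar{\Sigma}_{#1}}
\newcommand{\Pb}[1]{\bar{\Pi}_{#1}}
\DeclareMathOperator{\east}{East}
\DeclareMathOperator{\west}{West}
\DeclareMathOperator{\north}{North}
\DeclareMathOperator{\south}{South}
\newcommand{\Quad}{\mathrm{Quad}}
\newcommand{\Base}{\mathrm{Base}}
\newcommand{\Corner}{\mathrm{Corner}}
\newcommand{\Run}{\mathrm{Run}}
\newcommand{\FOSUB}{\mathrm{FOSUB}}

\title{Deciding whether an MSO formula defines a subshift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Deciding whether an MSO formula defines a subshift}
\institute{}

\begin{document}

\maketitle

\begin{abstract}
A monadic second order (MSO) formula describes a set of colourings of $\Z^2$,
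which need not be a subshift. Pallen and T\"orm\"a proved that deciding whether
it is one is $\Pi^0_4$-complete for first order formulas, and $\Pi^1_n$-complete
for formulas with $n \ge 1$ blocks of set quantifiers. We give a short and
complete proof of this classification. The upper bounds come from quantifier
elimination and compactness. All the lower bounds come from a single
construction, the space-time diagram of a Turing machine that does not halt.

\keywords{MSO logic \and subshifts \and tilings \and arithmetical hierarchy
\and analytical hierarchy}
\end{abstract}

\section{Introduction}

A \emph{subshift} is a set of colourings of the grid $\Z^2$ that is
topologically closed and invariant under translations. Jeandel and Theyssier
\cite{JT}, followed by T\"orm\"a \cite{To}, studied the subshifts that can be
described in \emph{monadic second order} (\emph{MSO}) logic. The models of an
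MSO formula always form a translation invariant set, but this set may fail to be
closed, as it does for the formula ``some cell is black''.

Pallen and T\"orm\"a \cite[Theorems 1 and 2]{PT} determined how hard it is to
recognize the formulas that define subshifts. The problem is $\Pi^0_4$-complete
for first order formulas. It is $\Pi^1_n$-complete for formulas with $n \ge 1$
alternating blocks of set quantifiers, whichever kind of quantifier comes first.
This article gives a simpler proof of the whole classification, stated below as
Theorems \ref{thm:fo} and \ref{thm:mso}. No result of \cite{PT} is assumed.

The proof differs from the original in three places. First, \cite{PT} obtains a
normal form for first order formulas by a long induction over classes of
colourings with equal pattern counts. We eliminate quantifiers syntactically
instead. Second, the $\Pi^0_4$ upper bound of \cite{PT} keeps track of which
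pattern occurrences stay near the origin and which escape to infinity. We use
only the fact that disjoint compact sets are at a positive distance. Third,
\cite{PT} has three hardness constructions, which involve signals that transport
an input, states visited infinitely often, and a quantifier that can be
reversed. We use one plain non-halting computation throughout, and the two
higher order cases are settled together by a formula and its negation.

Several ingredients are borrowed. The quantifier elimination is that of Durand
and Grandjean \cite{DG}, who state it for finite structures with bijective unary
functions; we include the proof. The formula for a quarter-plane is from
\cite{JT}. Drawing computations as tilings goes back to Wang \cite{Wang}, and
Finkel \cite{Fi} used computations on infinite inputs to show that topological
properties of languages of infinite pictures are highly undecidable. From
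\cite{PT} we keep the problems to be reduced, the idea of letting one input tend
to infinity, the passage from emptiness to closedness, and the removal of the
innermost block of set quantifiers by compactness.

\section{Preliminaries}

\subsection{Subshifts}

Let $\A$ be a finite alphabet. The elements of $\Z^2$ are \emph{cells} and those
of $\A^{\Z^2}$ are \emph{configurations}. Put $B_r = [-r,r]^2 \cap \Z^2$, and
write $x \equiv_r y$ when the configurations $x$ and $y$ agree on $B_r$. With
the product topology, $\A^{\Z^2}$ is a compact metrizable space, in which the
sets $\{y \mid y \equiv_r x\}$ form a neighbourhood basis of $x$. A
\emph{subshift} is a closed, translation invariant and possibly empty subset of
$\A^{\Z^2}$.

\subsection{Computability}

Our predicates have number arguments and set arguments, the latter being read as
oracles. Formulas, alphabets and machines are coded by numbers. Configurations
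and finite tuples of subsets of $\Z^2$ are coded by subsets of $\N$, in such a
way that every set is a code. Hardness refers to many-one reductions.

We write $\Sigma^1_0 = \Pi^1_0$ for the class of arithmetical predicates. For
$n \ge 1$, the class $\Pi^1_n$ contains $\Sigma^1_{n-1}$ and $\Pi^1_{n-1}$, and
is closed under $\wedge$, $\vee$, number quantifiers and universal set
quantifiers \cite[Chapter 16]{Ro}. We need three further textbook facts.

\begin{property}\label{prop:konig}
If $R$ is a $\Sigma^0_2$ predicate and $A$ is a set argument, then
$\exists A \, R$ is $\Sigma^0_2$. Dually, if $R$ is $\Pi^0_2$, then so is
$\forall A \, R$.
\end{property}

\begin{proof}
Write $\exists A \, R$ as $\exists k \, \exists A \, \forall m \, D$ with $D$
decidable. By compactness, $\forall A \, \exists m \, \neg D$ holds if and only
if there is an $s$ such that, for each of the $2^s$ possible values of
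$A \cap [0,s)$, the search for $m$ succeeds within $s$ steps and reads no other
bit of $A$. This is a $\Sigma^0_1$ condition, so $\exists A \, \forall m \, D$
is $\Pi^0_1$. \qed
\end{proof}

The set of machines with cofinite domain is $\Sigma^0_3$-complete
\cite[Section IV.3]{So}. Adding one universal quantifier gives the following.

\begin{property}\label{prop:cof}
For every $\Pi^0_4$ set $S \subseteq \N$ there is a Turing machine $T$ such that
$e \in S$ if and only if, for each $a$, the computation $T(e,a,b)$ halts for all
but finitely many $b$.
\end{property}

The last fact is Kleene's normal form, written with set quantifiers
\cite[Chapter 16]{Ro}.

\begin{property}\label{prop:kleene}
Let $n \ge 1$. For every $\Pi^1_n$ set $S \subseteq \N$ there is a predicate $R$
such that
\[
  e \notin S \iff
  \exists A_1 \, \forall A_2 \cdots Q_n A_n \; R(e, A_1, \ldots, A_n),
\]
where the $A_i$ range over subsets of $\N$, and $R$ is $\Sigma^0_2$ if $n$ is
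even ($Q_n = \forall$) and $\Pi^0_2$ if $n$ is odd ($Q_n = \exists$).
\end{property}

\subsection{MSO Logic}

The formalism is that of \cite{JT,PT}. Cell variables (lowercase) range over
$\Z^2$, and set variables (uppercase) over subsets of $\Z^2$. A \emph{term} is
obtained from a cell variable by applying the unit translations $\east$,
$\west$, $\north$ and $\south$ any number of times. Thus terms denote exactly
the expressions $v + \vec a$ with $\vec a \in \Z^2$. The \emph{atomic formulas}
are $t = t'$, $t \in Y$ and $P_c(t)$, the last meaning that the cell $t$ has
colour $c \in \A$. Formulas are built from these with connectives and
quantifiers.

A formula without set quantifiers is \emph{first order} (\emph{FO}). The class
$\Sb{n}$ consists of the FO formulas preceded by $n$ alternating blocks of set
quantifiers, the first being existential. In $\Pb{n}$ the first block is
universal. For a formula $\phi$ without free variables, put
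$X_\phi = \{x \in \A^{\Z^2} \mid x \vDash \phi\}$. This set is translation
invariant, so it is a subshift exactly when it is closed.

Call a formula \emph{local} if it has the form $\forall v \, \theta(v)$, where
$\theta$ is quantifier-free and has no cell variable other than $v$. A local
formula defines a closed set, because each of its instances involves finitely
many cells.

Finally, take a formula that has no colour predicates and whose free variables
are set variables $Y_1, \ldots, Y_m$. We regard it as a formula without free
variables over the alphabet $\{0,1\}^m$, by reading $t \in Y_i$ as the
disjunction of the $P_c(t)$ with $c_i = 1$. The sets $Y_i$ are then called the
\emph{layers} of a configuration.

\section{First order formulas}

We need to know that FO formulas are easy to evaluate, and that they can
describe computations. A \emph{counting formula} is an expression
$\exists^{>k} v \, \theta(v)$, meaning that more than $k$ cells satisfy
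$\theta$, where $\theta$ is quantifier-free and has no cell variable other
than $v$.

\begin{lemma}[after \cite{DG}]\label{lem:qe}
From an FO formula one can compute an equivalent Boolean combination of atomic
formulas and counting formulas, with no new free variables.
\end{lemma}

\begin{proof}
By induction, it suffices to treat $\exists v \, \psi$, where $\psi$ is already
such a combination. As $\exists$ distributes over $\vee$, we may take $\psi$ to
be a conjunction of atomic formulas, counting formulas and their negations. Move
the conjuncts in which $v$ is not free outside the quantifier; this removes all
counting formulas. Collect those whose only cell variable is $v$ into a formula
$\theta(v)$. Every other conjunct compares $v + \vec a$ with $u + \vec b$ for
another variable $u$, so it can be written $v = t$ or $v \neq t$, where the term
$t$ does not contain $v$.

If a conjunct $v = t$ is present, substitute $t$ for $v$ and drop the
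quantifier. Otherwise the formula is
$\exists v \, (\theta(v) \wedge v \neq t_1 \wedge \cdots \wedge v \neq t_m)$. It
says that $\theta$ has more solutions in $\Z^2$ than in $\{t_1, \ldots, t_m\}$,
so it is equivalent to
\[
  \bigvee_{k=0}^m \big( \delta_k \wedge \exists^{>k} v \, \theta(v) \big),
\]
where $\delta_k$ states that exactly $k$ distinct cells among $t_1, \ldots, t_m$
satisfy $\theta$. Each $\delta_k$ is a Boolean combination of the formulas
$\theta(t_i)$ and $t_i = t_j$. \qed
\end{proof}

\begin{corollary}\label{cor:sat}
As a predicate of $x$ and $\phi$, the relation $x \vDash \phi$ is both
$\Sigma^0_2$ and $\Pi^0_2$ for FO formulas. For $n \ge 1$, it is
$\Sigma^1_{n-1}$ for $\Sb{n}$ formulas and $\Pi^1_{n-1}$ for $\Pb{n}$ formulas.
\end{corollary}

\begin{proof}
Let $\psi$ be an FO formula whose only free variables, if any, are set
variables. Lemma \ref{lem:qe} turns it into a Boolean combination of counting
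formulas alone. Evaluate this combination while counting only the cells of
$B_r$. The result is computable from $r$, $\psi$, $x$ and the values of the set
variables, and it is the truth value of $\psi$ for all large $r$. Hence the
truth of $\psi$ and its falsity are both $\Sigma^0_2$.

Now put $n$ blocks of set quantifiers in front of $\psi$, and code each block as
one quantifier. By Property \ref{prop:konig}, the innermost one leaves the
predicate arithmetical, and $n-1$ alternating set quantifiers remain. \qed
\end{proof}

We turn to computations. They take place in a \emph{quarter-plane}, that is, a
set $o + \N^2$ with $o \in \Z^2$. For a set variable $U$, define
\begin{align*}
  \Quad &= \forall v \, \big( v \in U \Leftrightarrow
           (\east(v) \in U \wedge \north(v) \in U) \big), \\
  \Base(v) &= v \in U \wedge \south(v) \notin U, \\
  \Corner(v) &= \Base(v) \wedge \west(v) \notin U.
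\end{align*}

\begin{property}\label{prop:quad}
$\Quad \wedge \Corner(o)$ holds if and only if $U = o + \N^2$.
\end{property}

\begin{proof}
A quarter-plane clearly satisfies the formula at its corner. Conversely, suppose
that it holds, say with $o = (0,0)$. Then $U$ is closed under steps to the east
and north, so it contains $\N^2$. If $j \ge 0$ and $(-1,j+1) \in U$, then
$(-1,j) \in U$ because $(0,j) \in U$. Since $(-1,0) \notin U$, no cell $(-1,j)$
with $j \ge 0$ is in $U$, and by symmetry no cell $(j,-1)$ is. From any cell
outside $\N^2$, steps to the east and north lead to one of these. \qed
\end{proof}

When $U = o + \N^2$, the formula $\Base$ defines the bottom row of $U$. The
\emph{trace} of a set $Y \subseteq \Z^2$ on this row is
\[
  \hat Y = \{ i \in \N \mid o + (i,0) \in Y \}.
\]
Every subset of $\N$ is the trace of some set.

The machines we simulate are deterministic and have one tape, indexed by $\N$.
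The head starts at position $0$ and never leaves the tape. An input is a tuple
$(A_1, \ldots, A_m)$ of subsets of $\N$, and position $i$ initially holds the
vector of $m$ bits that tells which of them contain $i$. Using additional tracks
as work space, such a machine can run any algorithm with oracles
$A_1, \ldots, A_m$.

\begin{lemma}\label{lem:run}
From such a machine $M$ one can compute a local formula
$\Run_M(U, Y_1, \ldots, Y_m, \vec Z)$, where $\vec Z$ is a tuple of set
variables, with the following property. If $U$ is a quarter-plane and
$Y_1, \ldots, Y_m$ are any sets, then $\exists \vec Z \, \Run_M$ holds if and
only if $M$ runs forever on $(\hat Y_1, \ldots, \hat Y_m)$.
\end{lemma}

\begin{proof}
At each time, label every tape position with its symbol, together with the state
of $M$ if the head is there. The next label of a position is a function $f$ of
the current labels of its left neighbour, itself and its right neighbour, where
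the missing left neighbour of position $0$ is given a special label $\bot$. Take
one variable $Z_d$ for each label $d \neq \bot$. The formula $\Run_M$ requires
the following of every $v \in U$.
\begin{itemize}
  \item The cell $v$ lies in exactly one $Z_d$. We call $d$ its label, and $d$
    must not contain a halting state.
  \item If $\Base(v)$ holds, then the label of $v$ is the vector of bits of
    $Y_1, \ldots, Y_m$ at $v$, together with the initial state exactly when
    $\Corner(v)$ holds.
  \item The label of $\north(v)$ is the value of $f$ on the labels of
    $\west(v)$, $v$ and $\east(v)$, the first being read as $\bot$ if
    $\west(v) \notin U$.
\end{itemize}
These conditions are quantifier-free. By induction on $j$, they force row $j$ of
$U$ to show the tape at time $j$, with no halting state. Conversely, the
space-time diagram of an infinite run satisfies them. \qed
\end{proof}

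\section{MSOSUB}

We keep the names given to the problems in \cite{PT}.

\begin{definition}
For a class $C$ of formulas, an instance of $C$-SUB is an alphabet and a formula
$\phi \in C$ over it with no free variables. The question is whether $X_\phi$ is
a subshift. For the class of FO formulas, the problem is called $\FOSUB$.
\end{definition}

\subsection{FOSUB}

\begin{theorem}\label{thm:fo}
The problem $\FOSUB$ is $\Pi^0_4$-complete.
\end{theorem}

Lemma \ref{lem:foin} gives the upper bound and Lemma \ref{lem:fohard} the lower
bound.

\begin{lemma}\label{lem:foin}
The problem $\FOSUB$ belongs to $\Pi^0_4$.
\end{lemma}

\begin{proof}
By Corollary \ref{cor:sat}, the complement of $X_\phi$ is a union
$\bigcup_{i \in \N} K_i$, where $x \in K_i$ is a $\Pi^0_1$ predicate of $\phi$,
$i$ and $x$. In particular, each $K_i$ is closed, hence compact. We claim that
$X_\phi$ is closed if and only if
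\begin{equation}\label{eq:dist}
  \forall i \; \exists r \; \neg \, \exists x \, \exists y \;
  ( x \in K_i \,\wedge\, y \vDash \phi \,\wedge\, x \equiv_r y ).
\end{equation}
If $X_\phi$ is closed, then \eqref{eq:dist} holds because disjoint compact sets
are at a positive distance. Conversely, \eqref{eq:dist} gives every point
outside $X_\phi$ a neighbourhood disjoint from $X_\phi$.

The predicate in parentheses is $\Sigma^0_2$ by Corollary \ref{cor:sat}, and it
stays $\Sigma^0_2$ under $\exists x \, \exists y$ by Property \ref{prop:konig}.
So \eqref{eq:dist} is a $\Pi^0_2$ predicate preceded by
$\forall i \, \exists r$. \qed
\end{proof}

\begin{lemma}\label{lem:fohard}
Every $\Pi^0_4$ set reduces to $\FOSUB$.
\end{lemma}

\begin{proof}
Let $S$ and $T$ be as in Property \ref{prop:cof}. Given $e$, let $M$ be the
machine that scans its input $A \subseteq \N$ for the two least elements
$a < b$, and then runs $T(e,a,b)$. It halts if and only if these elements exist
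and $T(e,a,b)$ halts. With layers $U$, $Y$ and $\vec Z$, define
\begin{align*}
  \beta &= \big( \exists v \, \Corner(v) \big) \wedge
           \big( \exists! v \, (\Base(v) \wedge v \in Y) \big), \\
  \phi &= \Quad \wedge \Run_M(U, Y, \vec Z) \wedge \neg \beta.
\end{align*}
In the presence of $\Quad$, the formula $\beta$ says that $U$ is a quarter-plane
and $\hat Y$ is a singleton. We show that $X_\phi$ is closed if and only if
$e \in S$.

Suppose that $e \notin S$. Then there is an $a$ such that $T(e,a,b)$ diverges
for infinitely many $b > a$. For each of them, Lemma \ref{lem:run} gives a model
of $\phi$ with $U = \N^2$ and $\hat Y = \{a,b\}$ (Figure \ref{fig:fo}). A limit
point of these models as $b \to \infty$ has $U = \N^2$ and $\hat Y = \{a\}$. It
satisfies $\beta$, so $X_\phi$ is not closed.

Suppose now that models $x_k$ of $\phi$ converge to some $x \notin X_\phi$. The
formulas $\Quad$ and $\Run_M$ are local, so $x$ satisfies them, and therefore
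$x \vDash \beta$. Thus $x$ has $U = o + \N^2$ and $\hat Y = \{a\}$ for some $o$
and $a$. Since $\Corner(o)$ depends on only three cells, Property
\ref{prop:quad} shows that $x_k$ also has $U = o + \N^2$ for all large $k$. The
traces of the $Y$-layers of these $x_k$ converge to $\{a\}$, but none is a
singleton, as $x_k \vDash \neg\beta$. So for large $k$ their two least elements
are $a$ and some $b_k$, and $b_k \to \infty$. By Lemma \ref{lem:run}, each
$T(e,a,b_k)$ diverges. Hence $e \notin S$. \qed
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
  \fill[black!15] (0,0) rectangle (14,4);
  \draw[very thick] (0,4) -- (0,0) -- (14,0);
  \draw (0,1) -- (14,1);
  \foreach \i in {1,...,13} { \draw (\i,0) -- (\i,1); }
  \fill (3,0) rectangle (4,1);
  \fill (10,0) rectangle (11,1);
  \node at (7,2.5) {Infinite run of $M$};
  \node at (0.5,-0.6) {$0$};
  \node at (3.5,-0.6) {$a$};
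  \node at (10.5,-0.6) {$b$};
  \draw[->] (11.2,-0.6) -- (13.5,-0.6);
\end{tikzpicture}
\caption{The models used in Lemma \ref{lem:fohard}. The corner and the first
mark stay in place, and the second mark disappears in the limit.}
\label{fig:fo}
\end{figure}

\subsection{Higher order cases}

\begin{theorem}\label{thm:mso}
Let $n \ge 1$. Both $\Sb{n}$-SUB and $\Pb{n}$-SUB are $\Pi^1_n$-complete.
\end{theorem}

Lemmas \ref{lem:msoin} and \ref{lem:msohard} each treat the two problems at
once.

\begin{lemma}\label{lem:msoin}
Both $\Sb{n}$-SUB and $\Pb{n}$-SUB belong to $\Pi^1_n$.
\end{lemma}

\begin{proof}
The complement of $X_\phi$ is open if and only if
\[
  \forall x \; \big( x \vDash \phi \;\vee\;
  \exists r \, \forall y \, ( y \not\equiv_r x \vee y \nvDash \phi ) \big).
\]
By Corollary \ref{cor:sat}, the satisfaction relation and its negation lie in
$\Sigma^1_{n-1} \cup \Pi^1_{n-1} \subseteq \Pi^1_n$. The class $\Pi^1_n$ is
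closed under all the operations applied to them here. \qed
\end{proof}

\begin{lemma}\label{lem:msohard}
Every $\Pi^1_n$ set reduces to both $\Sb{n}$-SUB and $\Pb{n}$-SUB.
\end{lemma}

\begin{proof}
Let $S$ and $R$ be as in Property \ref{prop:kleene}. We first express $R$ with
one block of set quantifiers. Put $R' = R$ for even $n$ and $R' = \neg R$ for
odd $n$. Then $R'$ is $\Sigma^0_2$, so it has the form
$\exists k \, \forall m \, D(e,k,m,A_1,\ldots,A_n)$ with $D$ decidable. Given
$e$, let $M$ be the machine that, on input $(A_0, \ldots, A_n)$, finds the least
element $k$ of $A_0$, searches for an $m$ that makes $D$ false, and halts if it
finds one. Thus $R'(e,A_1,\ldots,A_n)$ holds if and only if $M$ runs forever for
some nonempty $A_0$. By Lemma \ref{lem:run}, when $U$ is a quarter-plane, the
formula
\[
  \rho' = \exists Y_0 \, \exists \vec Z \; \big(
  \Run_M(U, Y_0, \ldots, Y_n, \vec Z) \wedge
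  \exists v \, (\Base(v) \wedge v \in Y_0) \big)
\]
is equivalent to $R'(e, \hat Y_1, \ldots, \hat Y_n)$. Put $\rho = \rho'$ for
even $n$ and $\rho = \neg\rho'$ for odd $n$. Then $\rho$ expresses
$R(e, \hat Y_1, \ldots, \hat Y_n)$ with a single block of set quantifiers, of
the kind opposite to $Q_n$.

With layers $U$ and $Y_1$, define
\[
  \phi = \Quad \wedge \big( \exists v \, \Corner(v) \big) \wedge
  \forall Y_2 \, \exists Y_3 \cdots Q_n Y_n \; \rho,
\]
where the displayed string of set quantifiers is empty if $n = 1$. After the set
quantifiers are moved to the front, $\phi$ is in $\Pb{n}$ and $\neg\phi$ is in
$\Sb{n}$. Since every subset of $\N$ is a trace, $\phi$ has a model if and only
if $\exists A_1 \, \forall A_2 \cdots Q_n A_n \, R$ holds, that is, if and only
if $e \notin S$.

If $e \in S$, then $X_\phi$ is empty and $X_{\neg\phi}$ is the whole space, so
both are subshifts. If $e \notin S$, choose $x \in X_\phi$, and note that the
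layer $U$ is infinite in every model of $\phi$. Translating $x$ ever further to
the northeast gives models of $\phi$ with a limit point in which $U$ is empty,
so $X_\phi$ is not closed. Replacing the layer $U$ of $x$ by $U \cap B_r$ gives
models of $\neg\phi$ that converge to $x$ as $r \to \infty$, so $X_{\neg\phi}$
is not closed either. Hence $e \mapsto \phi$ and $e \mapsto \neg\phi$ are the
required reductions. \qed
\end{proof}

\section{Conclusion}

We have reproved that $\FOSUB$ is $\Pi^0_4$-complete, and that $\Sb{n}$-SUB and
$\Pb{n}$-SUB are $\Pi^1_n$-complete for every $n \ge 1$. The grid enters the
argument at only two points. Its translations are invertible, which gives
quantifier elimination and hence the upper bounds. Its quarter-planes hold
computations, which gives the lower bounds.

Pallen and T\"orm\"a \cite{PT} also study the complexity of the pattern
languages of MSO-definable sets. Those results are separate from the
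classification proved here, and we have not revisited them.

\begin{thebibliography}{8}

\bibitem{DG}
A.~Durand and E.~Grandjean.
First-order queries on structures of bounded degree are computable with constant
delay.
\emph{ACM Transactions on Computational Logic}, 8(4), 2007.
arXiv:cs/0507020, Theorem 4.

\bibitem{Fi}
O.~Finkel.
Highly undecidable problems about recognizability by tiling systems.
\emph{Fundamenta Informaticae}, 91(2), 2009. arXiv:0811.3704.

\bibitem{JT}
E.~Jeandel and G.~Theyssier.
Subshifts as models for MSO logic.
\emph{Information and Computation}, 225:1--15, 2013. arXiv:0912.1272.

\bibitem{PT}
R.~Pallen and I.~T\"orm\"a.
Multidimensional tilings and MSO logic.
arXiv:2505.17699, 2025.

\bibitem{Ro}
H.~Rogers, Jr.
\emph{Theory of Recursive Functions and Effective Computability}.
McGraw-Hill, 1967.

\bibitem{So}
R.~I. Soare.
\emph{Recursively Enumerable Sets and Degrees}.
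Springer, 1987.

\bibitem{To}
I.~T\"orm\"a.
Subshifts, MSO logic, and collapsing hierarchies.
arXiv:1406.7155, 2014.

\bibitem{Wang}
H.~Wang.
Dominoes and the AEA case of the decision problem.
In \emph{Proceedings of the Symposium on Mathematical Theory of Automata},
pages 23--55. Polytechnic Press, 1963.

\end{thebibliography}

\end{document}
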